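\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\intvl}{\mathrm{I}}
\newcommand{\crcle}{\mathbb{S}^1}
\newcommand{\Sphere}{\mathbb{S}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ms}{MS}
\DeclareMathOperator{\is}{IS}

\begin{document}
\title{The Kakimizu complex of a satellite or splice of links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $|\ms(L)|\cong|\ms(P)|\times|\ms(C)|\times\R$ whenever $L$ is a non-split satellite link of non-zero winding number whose pattern $P$ and companion $C$ are not fibred. This formula for the Kakimizu complex, and Banks's formula for a connected sum, are cases of one theorem. For any system of essential tori in the exterior of a non-split link $L$, the product of the Kakimizu complexes of the pieces with a Euclidean space is a subcomplex of $\ms(L)$. We give a necessary and sufficient condition for it to be the whole complex. We also consider incompressible Seifert surfaces, for which the satellite theorem turns out to fail.
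\end{abstract}

\section{Introduction}

The taut Seifert surfaces for an oriented link $L$ are the vertices of a simplicial complex $\ms(L)$, whose simplices come from families of disjoint surfaces. This is the Kakimizu complex of $L$. Eisner \cite{Eisner} found infinitely many vertices for certain composite knots by spinning a surface around a swallow-follow torus. Kakimizu (\cite{Kakimizu} Theorem B) showed that in the simplest cases they make up a line. Banks then treated general connected sums, with the following result, which she records was also obtained by Saad.

\begin{theorem}[\cite{BanksSum} Theorem 1.2]\label{banksthm}
If the links $L_1$ and $L_2$ are neither split nor fibred, then $|\ms(L_1\#L_2)|\cong|\ms(L_1)|\times|\ms(L_2)|\times\R$.
\end{theorem}

For other essential tori, the general results we know of are coarser. Johnson, Pelayo and Wilson \cite{JPW} proved that the Kakimizu complex of a knot is quasi-isometric to some $\Z^n$. They bounded $n$ above using the JSJ decomposition, and Banks \cite{BanksQI} proved that their bound is attained. Banks also showed that a torus of winding number zero can make the complex locally infinite \cite{BanksInfinite}, and gave a product formula across a splitting sphere \cite{BanksSplit}.

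Our aim is to carry the exact formula of Theorem \ref{banksthm} over to arbitrary essential tori. The statement is simplest for satellites. Let $V$ be a solid torus whose core is a non-trivial knot $C$. Let $L\subset V$ be a non-split link in whose exterior $\partial V$ is essential, and let $w\geq0$ be its winding number in $V$. The \textit{pattern} $P$ is the pair $(V,L)$ together with the preferred longitude of $V$. It has a Kakimizu complex $\ms(P)$, built from the surfaces in $V$ bounded by $L$ and $w$ longitudes.

\begin{restatable}{theorem}{satellitethm}\label{satellitethm}
Let $L$ be a non-split satellite link with pattern $P$, companion $C$ and winding number $w\neq0$.
\begin{enumerate}
\item If neither $P$ nor $C$ is fibred, then $|\ms(L)|\cong|\ms(P)|\times|\ms(C)|\times\R$.
\item If $C$ is fibred, then $\ms(L)$ is isomorphic to $\ms(P)$.
\item If $P$ is fibred, then $\ms(L)$ is the $w$--fold edgewise subdivision of $\ms(C)$.
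\end{enumerate}
\end{restatable}

In general, a system $\T$ of disjoint, non-parallel, essential tori cuts a link exterior into \textit{pieces}. These are the exteriors of the multilinks from which the link is spliced, in the sense of \cite{EN}. Each carries the restriction of the linking number class, and has its own Kakimizu complex. Call a torus \textit{null} if this class vanishes on it. Write $\ms_{\T}$ for the full subcomplex spanned by the surfaces that can be made to meet each torus of $\T$ in a coherently oriented, possibly empty, family of essential curves.

\begin{restatable}{theorem}{productthm}\label{productthm}
Let $N$ be the exterior of a non-trivial, non-split link, or more generally any piece. Let $\T$ be a torus system that cuts $N$ into $N_1,\ldots,N_r$. Let $k$ be the number of non-fibred pieces obtained by cutting along the non-null tori of $\T$ only. Then
\[
|\ms_{\T}(N)|\cong|\ms(N_1)|\times\cdots\times|\ms(N_r)|\times\R^{\max(k-1,0)}.
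\]
\end{restatable}

Whether $\ms_{\T}(N)$ is all of $\ms(N)$ can be decided one torus at a time, by examining the two sides separately. Roughly speaking, a \textit{fold} in one side of $T$ is a norm-minimising essential surface that meets $T$ in curves of both orientations. It is \textit{trivial} if only annuli with both ends on $T$ are involved. See Definition \ref{folddefn}.

\begin{restatable}{theorem}{criterionthm}\label{criterionthm}
Let $T$ be an essential torus in a piece $N$. Each side of $T$ has folds of at most one slope. We have $\ms_T(N)\neq\ms(N)$ if and only if the two sides have folds of the same slope that are not both trivial.
\end{restatable}

Theorems \ref{banksthm} and \ref{satellitethm} both follow. For every knot we also find that the Euclidean space of \cite{JPW} and \cite{BanksQI} splits off the Kakimizu complex as a direct factor (Corollary \ref{knotcor}). Satellites of winding number zero are covered by Theorem \ref{zerothm}. The exception in Theorem \ref{criterionthm} cannot be avoided: Example \ref{tautexample} is a non-null torus across which the formula of Theorem \ref{banksthm} is false. In the exceptional case we do not give a closed formula for the whole complex.

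The proof treats all points of the complex at once, rather than vertices and edges in turn. We regard a point as a surface with weights on its components, and the weights as the jumps of a height function on the infinite cyclic cover. Height functions on the pieces can be glued in only one way. The Euclidean factor records their relative heights.

The use of the cyclic cover comes from \cite{Kakimizu} and \cite{PS}, and our heights replace the winding numbers of \cite{BanksSum}. Weighted surfaces in a homology class appear in Oertel's work \cite{Oertel}, and weighted curves are used in a similar way by Hatcher \cite{HatcherCycle}. To rule out folds in a companion we use Gabai's theorem on zero surgery, much as Fenley \cite{Fenley} did to rule out accidental parabolics.

Sections \ref{defnsection} and \ref{regionssection} contain definitions and tools. Sections \ref{weightssection}--\ref{gluingsection} are the three steps in the proof of Theorem \ref{productthm}, and Section \ref{foldssection} proves Theorem \ref{criterionthm}. We deduce the results on satellites, connected sums and knots in Section \ref{proofsection}, and turn to incompressible surfaces in Section \ref{incompressiblesection}.

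\section{The Kakimizu complex of a piece}\label{defnsection}

\begin{definition}
A \textit{piece} is a compact, connected, irreducible 3--manifold $N\subset\Sphere$, whose boundary is a non-empty union of incompressible tori, together with a class $\phi\in H^1(N;\Z)$. It is \textit{fibred} if $\phi$ is the class of a fibration $N\to\crcle$, possibly with disconnected fibres.

For a torus $T\subset N$, let $w(T)\geq0$ generate $\phi(H_1(T))$. Say $T$ is \textit{null} if $w(T)=0$.
\end{definition}

The exterior $E(L)$ of a non-trivial, non-split link is a piece, with $\phi=\lk$. A piece inside another always carries the restricted class.

Surfaces are compact, properly embedded and transversely oriented. They may be disconnected or empty. Isotopies are ambient and may move the boundary. A surface is \textit{essential} if it is incompressible and $\partial$--incompressible, and no component is a sphere, a disc or boundary parallel.

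Every closed surface in $N\subset\Sphere$ is orientable and separating, and so is dual to $0$. Hence a class in $H^1(N)$ is determined by its restriction to $\partial N$. For a torus $T\subset\partial N$, a \textit{$T$--annulus} is an annulus whose two ends are essential curves in $T$. Closing it up along $T$ shows that its ends are oppositely oriented and that it is dual to $0$. Recall that a connected incompressible surface with non-empty, essential boundary is essential unless it is a boundary parallel $T$--annulus for some $T$.

\begin{definition}
A transversely oriented essential curve on a torus $T\subset N$ is \textit{positive} if $\phi|_T$ is a positive multiple of its dual class. In particular there are no positive curves on a null torus.

Consider surfaces with no closed components, all of whose boundary curves are positive. Such a surface is \textit{admissible} if it is essential, and is a \textit{Seifert surface} if it is dual to $\phi$. A Seifert surface is \textit{taut} if no Seifert surface has larger Euler characteristic. An admissible surface is \textit{reduced} if no two of its components are isotopic.
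\end{definition}

Let $\|\phi\|$ be the Thurston norm \cite{Thurston}. It is the least value, on surfaces dual to $\phi$, of the sum $\chi_-$ of $\max(0,-\chi)$ over the components. It satisfies $\|m\phi\|=m\|\phi\|$ for $m\geq0$. Call a surface \textit{minimal} if it is dual to $\phi$, has no closed components, has only essential boundary curves, and has $-\chi=\|\phi\|$. To \textit{tube} a surface is to join two adjacent, oppositely oriented boundary curves by the annulus of $\partial N$ between them, and push this annulus inwards.

\begin{lemma}\label{minimallemma}
Minimal surfaces are incompressible. Taut Seifert surfaces exist, and are minimal and admissible.
\end{lemma}
\begin{proof}
Compressing a minimal surface, and discarding any closed component created, would lower $\chi_-$. Now take a surface realising $\|\phi\|$. Cap off its inessential boundary curves, tube it as often as possible, and discard closed components. None of this increases $\chi_-$, so the result is a minimal Seifert surface. The remaining claims follow.
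\end{proof}

Let $p\colon\tilde N\to N$ be the pull-back of $\R\to\R/\Z$ by a map representing $\phi$, and let $\tau$ be the covering transformation given by adding $1$. Note that $\tilde N$ is disconnected unless $\phi$ is primitive.

\begin{definition}
A \textit{height function} for an admissible surface $S$ is a locally constant function $h\colon\tilde N\setminus p^{-1}(S)\to\R$ that satisfies $h\circ\tau=h+1$ and does not decrease on crossing $p^{-1}(S)$ in the positive direction. The increase across a lift of a component $F$ depends only on $F$, and is called the \textit{jump} at $F$. The height functions for $S$ form a finite-dimensional convex polyhedron $H(S)$.
\end{definition}

An incompressible Seifert surface is admissible. It has an integer-valued height function with all jumps equal to $1$, which is unique up to adding an integer.

\begin{definition}\label{complexdefn}
The flag complex $\is(N,\phi)$ has a vertex for each isotopy class of incompressible Seifert surfaces. Distinct vertices are adjacent if they have representatives $R,R'$ such that
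\begin{itemize}
\item any component of $R$ and any component of $R'$ are disjoint or equal, and
\item $h\leq h'\leq h+1$ for some integer-valued height functions $h$ for $R$ and $h'$ for $R'$ with all jumps $1$.
\end{itemize}
The \textit{Kakimizu complex} $\ms(N,\phi)$ is the full subcomplex spanned by the taut surfaces. We usually omit $\phi$ from the notation.
\end{definition}

When $N=E(L)$, the level sets of $h$ are the lifts of $N\setminus R$. We therefore recover the complexes $\ms(L)$ and $\is(L)$ of \cite{PS} and \cite{BanksSum}; see \cite{BanksSum} Lemma 4.13 and Section 10. For a pattern $P$, let $N_P$ be the piece $V\cap E(L)$. Its class depends only on $P$. We put $\ms(P)=\ms(N_P)$ and $\is(P)=\is(N_P)$, and call $P$ fibred if $N_P$ is.

\section{Product regions and efficient surfaces}\label{regionssection}

\begin{definition}
Let $F,F'$ be transverse surfaces with disjoint boundaries in a 3--manifold $M$. A \textit{product region} between them is an embedded copy $Q$ of $(B\times\intvl)/\!\sim$ with $Q\cap F=B\times\{0\}$ and $Q\cap F'=B\times\{1\}$, the rest of $\partial Q$ lying in $\partial M$. Here $B$ is a compact connected surface, and $\sim$ collapses the intervals over some, possibly none, of the components of $\partial B$.
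\end{definition}

\begin{proposition}[\cite{Waldhausen} Proposition 5.4, \cite{Sakuma} Proposition 4.8]\label{regionprop}
Let $F,F'$ be connected essential surfaces in a compact, orientable, irreducible, $\partial$--irreducible 3--manifold, transverse and with disjoint boundaries. Suppose that they are isotopic, or that they meet but can be isotoped apart. Then there is a product region between them.
\end{proposition}

\begin{proposition}[\cite{Waldhausen} Corollary 3.2 and Lemma 3.4]\label{inproductprop}
Let $B$ be a compact, connected, orientable surface with boundary, and let $G\subset B\times\intvl$ be incompressible.
\begin{enumerate}
\item If $G$ is connected and $\partial G\subset B\times\{0\}$, then $G$ is parallel to a subsurface of $B\times\{0\}$. Hence if $G$ is connected and $\partial G$ consists of core curves of $\partial B\times\intvl$, then $G$ is isotopic to $B\times\{\frac12\}$ or is an annulus parallel into $\partial B\times\intvl$.
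\item If $G$ consists of annuli from $B\times\{0\}$ to $B\times\{1\}$, then it is vertical for a suitable choice of product structure.
\end{enumerate}
\end{proposition}

\begin{definition}
A \textit{torus system} in a piece $N$ is a possibly empty union $\T$ of disjoint, pairwise non-parallel, essential tori. It cuts $N$ into pieces $N_1,\ldots,N_r$, which are arranged in a tree. A surface without closed components is \textit{efficient} if it is transverse to $\T$ and meets each $N_i$ in an essential surface.
\end{definition}

Fix $N$ and $\T$ for the rest of this section. By the usual innermost disc argument, an admissible surface is efficient once it has been isotoped to meet $\T$ in as few curves as possible.

\begin{lemma}\label{efficientlemma}
An efficient surface $S$ meets every connected union of the $N_i$ in an essential surface. For each torus $T$ of $\T$, isotopic efficient surfaces meet $T$ in the same number of curves, of the same slope.
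\end{lemma}
\begin{proof}
Let $F$ be a component of $S$. The curves $F\cap\T$ are dual to a tree in the universal cover of $F$. This maps to the tree dual to $\T$ in the universal cover of $N$. Each component of $F\cap N_i$ is $\pi_1$--injective, and none of its essential arcs can be homotoped into $\partial N_i$ relative to its ends. So the map of trees is locally injective, and hence injective.

It follows that $F$ is $\pi_1$--injective, and that each lift of $F$ meets each lift of a torus of $\T\cup\partial N$ in at most one line. In particular $F$ is not a boundary parallel annulus, so it is essential. The same argument applies in any connected union of the $N_i$.

Let $c$ be an essential loop in $T$ that meets $S\cap T$ minimally. A lift of $c$ to the universal cover crosses each lift of each component of $S$ at most once. So $|c\cap S|$ is the translation length of $c$ on the tree dual to $S$, which is an isotopy invariant. These numbers determine the number and slope of the curves $S\cap T$.
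\end{proof}

\begin{lemma}\label{verticallemma}
Let $F,F'$ be connected, efficient, admissible surfaces with $F\cap F'\cap\T=\emptyset$, and let $Q$ be a product region between them.
\begin{enumerate}
\item For a suitable product structure, $Q\cap\T$ consists of vertical annuli.
\item A connected admissible surface that meets $Q$ and misses $F\cup F'$ is isotopic in $Q$ to a level surface, and is isotopic to $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\pi_1(Q)$ is free, no torus of $\T$ lies in $Q$. So $Q\cap\T$ consists of incompressible annuli. Suppose one of them has both ends on $F$, say. By Proposition \ref{inproductprop}(1) it is parallel into $F$. An innermost such parallelism shows that a component of some $F\cap N_i$ is boundary parallel, contradicting efficiency. Thus Proposition \ref{inproductprop}(2) applies.

A surface as in (2) lies in $Q$, and is a copy of $B$ by Proposition \ref{inproductprop}(1). It has a curve on $\partial N$ for each component of $\partial B$. So nothing is collapsed in $Q$, and $B=F$.
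\end{proof}

The next result says that an admissible surface is determined by a list of its components. For $\T=\emptyset$ it is close to \cite{Sakuma} Proposition 4.9 and to the appendix of \cite{BanksSplit}.

\begin{proposition}\label{isotopyprop}
\leavevmode
\begin{enumerate}
\item If finitely many connected admissible surfaces can be isotoped apart in pairs, then they can all be isotoped apart at once.
\item Up to an isotopy preserving $\T$, an efficient admissible surface is obtained from a reduced one by replacing each component with a stack of nearby parallel copies, all oriented the same way.
\item If two efficient admissible surfaces have the same number of components in each isotopy class, then they are related by an isotopy preserving $\T$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose $F_1,\ldots,F_{m-1}$ are disjoint. Positive curves on a torus are parallel, so we can make $\partial F_m$ miss them. Subject to this, minimise the number of curves in which $F_m$ meets their union. If $F_m$ meets $F_j$, take a product region between the two. Replacing its face in $F_m$ by a push-off of its face in $F_j$ lowers the number of curves, which is a contradiction.

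(2) Suppose two components are isotopic. They bound a product region, and by Lemma \ref{verticallemma}(2) we may choose them so that it contains no other component. Their orientations agree because their boundary curves are positive. By Lemma \ref{verticallemma}(1) the region can be made thin by an isotopy preserving $\T$. So the surface comes from one with fewer components by doubling a component, and we use induction.

(3) By (2) we may assume that the surfaces are reduced. Let their components be $F_1,\ldots,F_n$ and $F'_1,\ldots,F'_n$, with $F_j$ isotopic to $F_j'$. Suppose that $F_j=F_j'$ for $j<m$, and let $G$ be the union of these common components. We move the second surface by isotopies that preserve $\T$ and fix $G$.

By Lemma \ref{efficientlemma}, the curves of $F_m$, $F_m'$ and $G$ on any torus of $\T\cup\partial N$ are parallel. We can therefore make $F_m$ and $F_m'$ transverse, and disjoint on these tori. Take a product region between them. By Lemma \ref{verticallemma}, it misses $G$ and meets $\T$ vertically. Pushing $F'_m$ across it either removes curves of $F_m\cap F_m'$ or makes $F_m'=F_m$. Repeating this completes the inductive step.
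\end{proof}

An isotopy of $N$ has a unique lift to $\tilde N$ that starts at the identity, and we always use this lift.

\begin{lemma}\label{fibrelemma}
Let $F$ be a connected essential surface with boundary on which $\phi$ vanishes, and let $\tilde F$ be a lift of $F$ to $\tilde N$.
\begin{enumerate}
\item If $N$ is fibred then, ignoring orientations, $F$ is isotopic to a component of a fibre.
\item If $F$ is admissible and some isotopy of $N$ carries $\tilde F$ to $\tau^n(\tilde F)$ with $n\neq0$, then $N$ is fibred.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is well known. Each component of $\tilde N$ is $B\times\R$, where $B$ is a component of a fibre. By Proposition \ref{inproductprop}(1), $\tilde F$ is isotopic to a level. So $F$ is properly homotopic, and hence isotopic, to $B$ (\cite{Waldhausen} Section 5).

For (2), compare \cite{BanksSum} Corollary 4.5. Choose $m>|n|$. The images of $\tilde F$ and $\tau^n(\tilde F)$ in $\tilde N/\tau^m$ are disjoint and isotopic, so they bound a product region. This lifts to a product region $Q$ between $\tilde F$ and $\tau^j(\tilde F)$, for some $j\neq0$. As the boundary curves are positive, $Q$ lies above one of these surfaces and below the other. Gluing its ends by $\tau^j$ gives a surface bundle that finitely covers $N$, and whose fibre group has finite index in the kernel of $\phi\colon\pi_1(N)\to\Z$. This kernel is therefore finitely generated, and $N$ is fibred by Stallings' theorem \cite{Stallings}.
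\end{proof}

\section{Weighting the surfaces}\label{weightssection}

\begin{definition}
A \textit{weighted surface} in a piece $N$ is a finite formal sum $\sum a_FF$ with real coefficients $a_F\geq0$, where the $F$ are isotopy classes of connected admissible surfaces that can be made disjoint, and $\sum a_F[F]$ is dual to $\phi$. It is \textit{taut} if $-\sum a_F\chi(F)=\|\phi\|$.

Let $W(N)$ be the set of weighted surfaces. For an admissible surface $S$, let $W(S)$ consist of those that use only components of $S$. For $h\in H(S)$, let $\delta h$ be the sum of the components of $S$ weighted by their jumps.
\end{definition}

The signed sum of the jumps of $h$ along a loop $c$ in $N$ is $\phi(c)$, so $\delta h\in W(S)$. In particular, if $H(S)\neq\emptyset$ then $\phi$ vanishes on each component of $S$. Conversely, suppose $S$ is reduced. Summing weights along paths shows that every point of $W(S)$ is $\delta h$ for some $h\in H(S)$. This $h$ is unique up to a constant, since the difference of two choices descends to a locally constant function on $N$.

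By Proposition \ref{isotopyprop}(3), the vertices of $\is(N)$ are exactly the weighted surfaces with integer weights. Note also that if $h\in H(S)$ and $t\in\R$, then rounding down gives an integer-valued function $\fl{h+t}\in H(S)$.

\begin{proposition}\label{weightsprop}
Extending linearly from the vertices gives a bijection $|\is(N)|\to W(N)$, which takes $|\ms(N)|$ onto the taut weighted surfaces. If $S$ is reduced and $h\in H(S)$, then the smallest simplex containing $\delta h$ has vertex set $\{\delta\fl{h+t}:0\leq t<1\}$.
\end{proposition}
\begin{proof}
Let $S$ be reduced, and let $h,h'\in H(S)$ be integer-valued with $\delta h\neq\delta h'$. We claim that $\delta h$ and $\delta h'$ are adjacent exactly when $h'-h$ takes only two, consecutive, values.

Suppose $h\leq h'\leq h+1$. Starting from $(h+h')/2$, replace each component of $S$ by the number of parallel copies needed to obtain a height function $g$ with all jumps $\frac12$. Then $\fl{g}$ and $\fl{g+\frac12}$ demonstrate adjacency. Conversely, take $R,R'$ as in Definition \ref{complexdefn}, and collapse each stack of parallel components of $R\cup R'$ to one component. This adds no new values to the difference of the two height functions. By Proposition \ref{isotopyprop}(3), the resulting surface is isotopic to the part of $S$ on which $h$ or $h'$ jumps. The claim follows.

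Now take any $h\in H(S)$. As $t$ runs through $[0,1)$, the function $\fl{h+t}$ runs through a finite chain $h_0\leq\cdots\leq h_n\leq h_0+1$. By the claim, the $\delta h_j$ span a simplex. Since
\[
h=\int_0^1\fl{h+t}\,dt,
\]
the point $\delta h$ is the image of an interior point of this simplex. So the map is onto.

Next consider any point of $|\is(N)|$, with barycentric coordinates $t_0,\ldots,t_n$ in some simplex. By Proposition \ref{isotopyprop}(1), all vertices of the simplex lie in $W(S)$ for one reduced $S$. Write them as $\delta h_j$, where the $h_j$ all vanish on one chosen region. Each $h_j-h_i$ has values in $\{0,1\}$ or in $\{0,-1\}$. So after renumbering we have $h_0\leq\cdots\leq h_n\leq h_0+1$. Put $h=\sum t_jh_j$. Then
\[
\fl{h+t}=h_j\quad\text{for}\quad t_0+\cdots+t_{j-1}\leq t<t_0+\cdots+t_j.
\]
Thus the coordinate of a vertex $R$ is the measure of $\{t\in\R/\Z:\delta\fl{h+t}=R\}$. This measure is unchanged by adding a constant to $h$, deleting components with jump $0$, or applying an isotopy. By Proposition \ref{isotopyprop}(3) it depends only on $\delta h$, so the map is injective.

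Finally, $-\chi$ is linear on each simplex. At a vertex it is at least $\|\phi\|$, with equality exactly when the vertex is taut.
\end{proof}

From now on we identify $W(N)$ with $|\is(N)|$. For reduced $S$, the set $W(S)$ is a compact polytope, because every component of $S$ has boundary. It is a finite subcomplex, and every simplex lies in some $W(S)$. So $W(N)$ has the weak topology determined by these polytopes.

The \textit{$m$--fold edgewise subdivision} \cite{EG} of the simplex $\{1\geq u_1\geq\cdots\geq u_n\geq0\}$ is the triangulation cut out by the hyperplanes $mu_i\in\Z$ and $m(u_i-u_j)\in\Z$. We apply this to a simplex of $\is(N)$ by numbering its vertices as in the proof above and taking $u_j=t_j+\cdots+t_n$.

\begin{corollary}\label{subdivisioncor}
For $m\geq1$, multiplying weights by $m$ gives a homeomorphism $|\ms(N,\phi)|\to|\ms(N,m\phi)|$. It identifies $\ms(N,m\phi)$ with the $m$--fold edgewise subdivision of $\ms(N,\phi)$. The same holds for $\is$.
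\end{corollary}
\begin{proof}
The two classes have the same admissible surfaces, so the first statement follows from Proposition \ref{weightsprop}. In the notation of its proof, $h-h_0$ takes the values $0,u_1,\ldots,u_n$. The vertices of the smallest simplex containing $m\,\delta h$ are found by rounding $mh+t$. They are therefore $m$ times the points with coordinates $\fl{mu_j+t}/m$, for $0\leq t<1$. These points span the smallest simplex of the edgewise subdivision that contains $(u_1,\ldots,u_n)$.
\end{proof}

\section{Measuring heights}\label{heightssection}

A weighted surface determines its height function only up to a constant. We now keep track of that constant.

\begin{definition}
Let $X(N)$ be the set of pairs $(S,h)$, with $S$ admissible and $h\in H(S)$, modulo the equivalence relation generated by the following moves.
\begin{itemize}
\item[(M1)] Apply an isotopy of $N$ to $S$, and its lift to $h$.
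\item[(M2)] Delete a component with jump $0$.
\item[(M3)] Given a product region $Q$ between two components of $S$, with interior disjoint from $S$, add a constant to $h$ on $p^{-1}(Q)$, keeping the jumps non-negative.
\end{itemize}
\end{definition}

The moves preserve $\delta h$, and are compatible with adding a constant and with rounding down. So $\delta x$, $x+t$ and $\fl{x}$ are defined for $x\in X(N)$ and $t\in\R$. By Proposition \ref{isotopyprop}(2), every $x$ has a representative in which $S$ is reduced and all jumps are positive. By Proposition \ref{isotopyprop}(3), the fibres of the surjection $\delta\colon X(N)\to W(N)$ are therefore the orbits of $\R$.

\begin{lemma}\label{freelemma}
If $N$ is fibred then $X(N)$ is a point. If $N$ is not fibred, and $h,h'\in H(S)$ satisfy $h'>h$ everywhere, then $(S,h)$ and $(S,h')$ are not equivalent. In particular $\R$ then acts freely on $X(N)$.
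\end{lemma}
\begin{proof}
Suppose $N$ is fibred. By Lemma \ref{fibrelemma}(1), $W(N)$ is a point, so $X(N)$ is one orbit. Let $S$ be two parallel copies of a component of a fibre, each with positive jump. Both complementary regions are products. Applying (M3) to each in turn adds any small constant to $h$. So the stabiliser is an open subgroup of $\R$, and the action is trivial.

Suppose $N$ is not fibred. If $\phi=0$ then $S$ is empty and the moves do not change $h$. Otherwise choose a component $F$ with positive weight in $\delta h$, and a lift $\tilde F$. Consider any pair $(S_1,h_1)$ with $\delta h_1=\delta h$. By Lemma \ref{fibrelemma}(2), each component of $S_1$ isotopic to $F$ has exactly one lift that an isotopy of $N$ carries to $\tilde F$. These lifts form a non-empty stack of parallel surfaces, up which $h_1$ does not decrease. The value of $h_1$ just below the stack is unchanged by each of the three moves. If $\delta h'=\delta h$ then this value is larger for $h'$ than for $h$. If $\delta h'\neq\delta h$ there is nothing to prove.
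\end{proof}

\begin{lemma}\label{levellemma}
If $N$ is not fibred, there is a function $\ell\colon X(N)\to\R$ that is continuous on every $H(S)$ and satisfies $\ell(x+t)=\ell(x)+t$.
\end{lemma}
\begin{proof}
The group $\Z$ acts freely on the classes of integer-valued pairs. So we can choose an integer-valued function $\ell_0$ on these classes with $\ell_0(x+1)=\ell_0(x)+1$. Put
\[
\ell(x)=\int_0^1\ell_0(\fl{x+t})\,dt.
\]
The integrand increases by $1$ when $t$ does, so $\ell(x+s)=\ell(x)+s$. For $h$ in a bounded subset of $H(S)$, only finitely many functions $\fl{h+t}$ occur. A small change in $h$ alters $\fl{h+t}$ only for a set of $t$ of small measure. Hence $\ell$ is continuous on $H(S)$.
\end{proof}

For non-fibred $N$ we now have an $\R$--equivariant bijection
\begin{equation}\label{trivialisation}
(\delta,\ell)\colon X(N)\to W(N)\times\R,
\end{equation}
which we use to give $X(N)$ a topology.

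\begin{remark}\label{topologyremark}
Each map $H(S)\to X(N)$ is continuous. For non-fibred $N$ and reduced $S$, it is a homeomorphism onto $W(S)\times\R$. So $X(N)$ has the weak topology determined by the $H(S)$, whichever $\ell$ is used.

A subset $K\subset X(N)$ has compact closure if and only if the set $\{\fl{x+t}:x\in K,\ 0\leq t<1\}$ is finite. Indeed, a compact set is covered by finitely many bounded subsets of polyhedra $H(S)$. Conversely, if this set is finite then $\delta(K)$ lies in a finite subcomplex by Proposition \ref{weightsprop}, and the function $\ell$ constructed above is bounded on $K$.
\end{remark}

\begin{remark}\label{nullremark}
Suppose $T\subset\partial N$ is null, so that $N$ is not fibred. Fix a lift of $T$. Admissible surfaces and the product regions between them miss $T$. So the value of $h$ on this lift defines a function $\ell_T$ on $X(N)$, which can be used as $\ell$ in (\ref{trivialisation}).
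\end{remark}

For gluing we need representatives that are unique up to isotopy.

\begin{definition}
Let $\Lambda\subset\R$ be a non-empty finite union of cosets of $\Z$. A pair $(S,h)$ is \textit{$\Lambda$--fine} if $h$ takes values in $\Lambda$, and its values on the two sides of each component of $p^{-1}(S)$ are consecutive elements of $\Lambda$.
\end{definition}

Any pair with values in $\Lambda$ is equivalent to a $\Lambda$--fine one. To find it, delete the components with jump $0$ and replace each of the others by a suitable stack.

\begin{lemma}\label{finelemma}
Two equivalent $\Lambda$--fine pairs are related by an isotopy.
\end{lemma}
\begin{proof}
Let $(S,h)$ and $(S',h')$ be $\Lambda$--fine representatives of $x$. As $u$ runs through $\Lambda\cap[0,1)$, exactly one of the functions $\fl{h-u}$ jumps at any given component of $S$, and it jumps by $1$. So the sum of the components of $S$ is $\sum_u\delta\fl{x-u}$. The same holds for $S'$, and by Proposition \ref{isotopyprop}(3) we may assume that $S=S'$.

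Let $\sigma\colon\Lambda\to\Z$ be an increasing bijection. The function $\sigma\circ h'-\sigma\circ h$ is $\tau$--invariant and has no jumps, so it is a constant $j$. If $N$ is not fibred then $j=0$ by Lemma \ref{freelemma}. If $N$ is fibred then $S$ cuts $N$ into a cycle of product regions. Moving each component to the next is an isotopy that changes $j$ by $1$, so again we can arrange that $j=0$.
\end{proof}

\section{Gluing the pieces}\label{gluingsection}

Let $\T$ be a torus system in $N$, with pieces $N_1,\ldots,N_r$ and restricted classes $\phi_1,\ldots,\phi_r$. The cover $\tilde N_i$ is $p^{-1}(N_i)$. We first recall that the norm is additive (see \cite{EN}).

\begin{lemma}\label{additivelemma}
$\|\phi\|=\|\phi_1\|+\cdots+\|\phi_r\|$. An efficient taut Seifert surface meets each $N_i$ in a minimal surface.
\end{lemma}
\begin{proof}
Cutting up an efficient taut Seifert surface shows that $\|\phi\|\geq\sum\|\phi_i\|$. Conversely, taut Seifert surfaces for the $N_i$ have $w(T)$ positive curves on each side of each torus $T$, so they can be joined up. The result is dual to $\phi$ because the pieces form a tree. This gives equality, and the second statement follows.
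\end{proof}

\begin{definition}
An efficient admissible surface is \textit{coherent} if all its curves on $\T$ are positive. Let $\is_{\T}(N)$ and $\ms_{\T}(N)$ be the full subcomplexes of $\is(N)$ and $\ms(N)$ spanned by the coherent surfaces. Put $X_{\T}(N)=\delta^{-1}(|\is_{\T}(N)|)$.
\end{definition}

By Proposition \ref{isotopyprop}(3), coherence depends only on the isotopy classes of the components. So $|\is_{\T}(N)|$ is the union of the polytopes $W(S)$ with $S$ coherent. By Lemma \ref{efficientlemma}, a vertex lies in $\is_{\T}(N)$ if and only if it lies in $\is_T(N)$ for each torus $T$ of $\T$.

Fix a lift of each null torus of $\T$, and let
\[
Y\subset X(N_1)\times\cdots\times X(N_r)
\]
be the set of $(x_1,\ldots,x_r)$ such that $\ell_T(x_i)=\ell_T(x_j)$ whenever $N_i$ and $N_j$ meet along a null torus $T$. The operations $x\mapsto x+t$ and $x\mapsto\fl{x}$ act on $Y$ coordinatewise.

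\begin{lemma}\label{restrictlemma}
Suppose $N$ is not fibred. Restricting coherent representatives to the pieces gives a well-defined continuous map $\rho\colon X_{\T}(N)\to Y$, which commutes with adding constants and with rounding down.
\end{lemma}
\begin{proof}
Take two coherent representatives of $x$. By Proposition \ref{isotopyprop}(2), each can be made reduced, with positive jumps, using isotopies that preserve $\T$, deletions, and moves (M3) in product regions that meet $\T$ vertically. Each of these operations restricts to a sequence of moves in every $N_i$.

By Proposition \ref{isotopyprop}(3), a further isotopy preserving $\T$ makes the two surfaces equal. The height functions then differ by a constant, which is $0$ by Lemma \ref{freelemma}. So $\rho$ is well defined. It is continuous by Remark \ref{topologyremark}, since the restriction maps $H(S)\to H(S\cap N_i)$ are continuous. The other claims are immediate.
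\end{proof}

\begin{proposition}\label{gluingprop}
Suppose $N$ is not fibred. Then $\rho$ is a homeomorphism.
\end{proposition}
\begin{proof}
Shrink the $N_i$ slightly, so that they are separated by collars of the tori of $\T$. Suppose we are given $\Lambda$--fine pairs in the $N_i$ that represent a point of $Y$. We claim that they extend to a $\Lambda$--fine pair in $N$ whose surface meets each collar in annuli running from one side to the other. We also claim that the extension is unique up to an isotopy supported in the collars.

In the collar of a null torus there are no annuli, and the definition of $Y$ says exactly that the height functions match.

Write the collar of a non-null torus $T$ as $\crcle\times A$, where $A$ is an annulus and the given curves have the form $\crcle\times\{a\}$. Its preimage in $\tilde N$ consists of $w(T)$ copies of $\crcle\times\R\times\intvl$, which $\tau$ permutes cyclically. Consider one of the strips $\R\times\intvl$. All the curves are positive and both pairs are $\Lambda$--fine. So along each edge of the strip the height function runs through every element of $\Lambda$ in order, increasing towards the same end on both edges.

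For each pair of consecutive elements of $\Lambda$, there is thus exactly one point on each edge at which the height jumps between them. Join these two points by a straight arc. The arcs obtained in this way are disjoint, and the family is $\tau$--invariant. They project to disjoint arcs in $A$, whose product with $\crcle$ is the required family of annuli.

Any other extension can be made vertical in $\crcle\times A$ by an isotopy fixing the boundary. Its arcs must lift to arcs joining the same pairs of points, so they are isotopic to ours relative to their ends. This proves uniqueness.

The surface we have built has no closed component. Such a component would meet some torus in a non-empty family of positive curves, whereas closed surfaces are dual to $0$. So the surface is efficient, it is admissible by Lemma \ref{efficientlemma}, and it is coherent. This proves the claim.

Every point of $Y$ has $\Lambda$--fine representatives for some $\Lambda$, so $\rho$ is onto. Suppose that $\rho(x)=\rho(x')$. Choose coherent representatives of $x$ and $x'$ that are $\Lambda$--fine for the same $\Lambda$. By Lemma \ref{finelemma} their restrictions to each $N_i$ are isotopic. Extend these isotopies over the collars. The two pairs now agree on every $N_i$, so $x=x'$ by uniqueness.

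It remains to show that $\rho$ is a closed map into $\prod X(N_i)$. Let $K$ be a compact subset of this product. By Remark \ref{topologyremark}, there are finitely many points $\fl{y+t}$ with $y\in K$ and $0\leq t<1$. Since $\rho$ is injective and commutes with both operations, the same is true with $\rho^{-1}(K)$ in place of $K$. So $\rho^{-1}(K)$ is compact, and $\rho$ is proper. A finite product of countable CW complexes is a CW complex (\cite{HatcherAT} Theorem A.6), and so is compactly generated and Hausdorff. A proper map into such a space is closed.
\end{proof}

\productthm*
\begin{proof}
Suppose first that $N$ is fibred. Two parallel efficient copies of a component of a fibre cut $N$ into product regions. By Lemma \ref{verticallemma}(1), $\T$ is vertical in both. So the fibre is coherent, no torus of $\T$ is null, and every $N_i$ is fibred. Both sides of the formula are then points.

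Now suppose that $N$ is not fibred. Call the pieces obtained by cutting along the non-null tori \textit{blocks}. Then $Y$ is a product with one factor for each block. By the previous paragraph, a fibred block is a single $N_i$, and its factor is a point. In a non-fibred block every $N_i$ is non-fibred, because it is either the whole block or has a null boundary torus. These pieces form a tree, with one equation $\ell_T(x_i)=\ell_T(x_j)$ for each edge. By (\ref{trivialisation}) and Remark \ref{nullremark}, the factor is the product of the corresponding $W(N_i)$ with one copy of $\R$. Proposition \ref{gluingprop} therefore gives an equivariant homeomorphism
\[
|\is_{\T}(N)|\times\R\cong X_{\T}(N)\cong Y\cong W(N_1)\times\cdots\times W(N_r)\times\R^k,
\]
where $\R$ acts on $\R^k$ by diagonal translation. The action is free, so $k\geq1$. Passing to quotients gives
\begin{equation}\label{isformula}
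|\is_{\T}(N)|\cong|\is(N_1)|\times\cdots\times|\is(N_r)|\times\R^{k-1}.
\end{equation}
The Euler characteristic of a coherent weighted surface is the sum of those of its restrictions. By Lemma \ref{additivelemma}, it is taut exactly when all of its restrictions are. So (\ref{isformula}) restricts to the required homeomorphism.
\end{proof}

\begin{remark}\label{simplicialremark}
The proof also determines the triangulation. By Proposition \ref{weightsprop}, the smallest simplex containing the image of $y\in Y$ is spanned by the images of the points $\fl{y+t}$. Suppose in particular that the projection $Y\to X(N_i)$ is a bijection for some $i$. Then we obtain simplicial isomorphisms $\is_{\T}(N)\cong\is(N_i)$ and $\ms_{\T}(N)\cong\ms(N_i)$.
\end{remark}

\section{Detecting incoherent surfaces}\label{foldssection}

\begin{definition}\label{folddefn}
Let $T$ be a boundary torus of a piece $N$. A \textit{fold} at $T$ is an essential minimal surface that has more than $w(T)$ curves on $T$, and whose curves on $\partial N\setminus T$ are positive. Its \textit{slope} is that of its curves on $T$. It is \textit{trivial} if every component that meets $T$ is a $T$--annulus.
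\end{definition}

The number of curves of a fold on $T$ has the same parity as $w(T)$. Trivial folds can exist only if $T$ is null.

\begin{lemma}\label{simplefoldlemma}
If there is a fold of slope $s$ at $T$, then there is one with exactly $w(T)+2$ curves on $T$. It can be chosen to be non-trivial if the given fold is.
\end{lemma}
\begin{proof}
Suppose a fold has more than $w(T)+2$ curves on $T$. If some component is a $T$--annulus, delete it. Otherwise tube two of the curves on $T$. This preserves the class and the Euler characteristic.

In the second case, the new component is neither a torus nor a $T$--annulus, since either would have been built from $T$--annuli. It is not a closed surface of higher genus, since discarding that would lower $\chi_-$. So the new surface is minimal and contains no $T$--annulus. By Lemma \ref{minimallemma} it is essential, and so is a non-trivial fold. In both cases we have removed two curves, and we repeat.
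\end{proof}

\begin{lemma}\label{slopelemma}
All folds at $T$ have the same slope.
\end{lemma}
\begin{proof}
If $T$ is not null, the slope is the kernel of $\phi|_T$. So let $T$ be null, and suppose that $F,F'$ are folds of different slopes, each with two curves on $T$. Make these curves straight in a flat metric on $T$, and make the other boundary curves disjoint. Isotope the interiors to be transverse, with no circle of $F\cap F'$ bounding a disc in either surface.

No arc of $F\cap F'$ is inessential in either surface. Such an arc would be inessential in both, and so would be homotopic relative to its ends to arcs of $\partial F$ and of $\partial F'$. As $T$ is incompressible, two straight arcs of different slopes would then be homotopic in $T$, which is impossible.

Let $G$ be the oriented cut-and-paste of $F$ and $F'$. It is made of \textit{patches}, obtained by cutting $F$ and $F'$ along $F\cap F'$, joined along \textit{seams}. We have just seen that no patch is a disc meeting only one seam. So no component of $G$ is a disc or a sphere, and $\chi_-(G)=-\chi(F)-\chi(F')=\|2\phi\|$.

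The curves $F\cap T$ are the oriented boundary of an annulus $A\subset T$, and likewise $F'\cap T$ bounds $A'$. The curves $G\cap T$ are the boundaries of the rectangles that make up $A\cap A'$ and $T\setminus(A\cup A')$. Capping them off cannot lower $\chi_-$, so every component of $G$ that meets $T$ is an annulus. Such an annulus contains an arc seam, and none of its seams cuts off a disc. Its patches are therefore rectangles, each with two opposite sides on $T$.

It follows that each component of $F$ or $F'$ that meets $T$ is a cycle of such rectangles, and so is a $T$--annulus. Thus $N$ contains essential $T$--annuli of two different slopes. The JSJ piece containing $T$ is then Seifert fibred and contains a horizontal annulus, so it is an interval bundle over a torus or a Klein bottle (see \cite{Jaco}). There is no Klein bottle in $\Sphere$. In the other case $N$ is $T\times\intvl$, which has no essential $T$--annulus. This is a contradiction.
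\end{proof}

\criterionthm*
\begin{proof}
The first statement is Lemma \ref{slopelemma}. Put $w=w(T)$.

An efficient taut Seifert surface that is not coherent has more than $w$ curves on $T$. By Lemma \ref{additivelemma}, its two halves are folds. They are not both trivial, since the surface has no closed components.

Conversely, take folds as in the statement. By Lemma \ref{simplefoldlemma} we may assume that each has $w+1$ curves on $T$ oriented one way and one curve oriented the other way. They can therefore be joined along $T$ to form a surface $R$ dual to $\phi$. By Lemma \ref{additivelemma}, $-\chi(R)=\|\phi\|$. If $R$ has no closed component, then it is an efficient taut Seifert surface that is not coherent, and we are done.

Otherwise, let $T'$ be a closed component. It is dual to $0$, so it is a torus, made of $T$--annuli. It meets $T$ in equally many curves of each orientation, and hence in exactly two curves. For the same reason it is the only closed component. If $w=0$ then both folds are trivial, contrary to assumption. So $w>0$, and $R_0=R\setminus T'$ is a taut Seifert surface with $w$ curves on $T$.

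In a collar $\crcle\times A$ of $T$, the surface $R$ lies over $w+2$ radial arcs of the annulus $A$. Two of these belong to $T'$. Apply a Dehn twist of $A$ to the other $w$ arcs. This changes $R_0$ to a surface $R_1$ that crosses $T'$ in $2w$ circles. Now apply to $R_1$ a Dehn twist along $T'$, in a direction crossing each of these circles once, and call the result $R_2$. Both twists are homeomorphisms fixing $\partial N$, so they preserve $\phi$. Hence $R_2$ is a taut Seifert surface.

The circle fibration of the collar extends over a neighbourhood of $T'$. Its base is orientable, as there is no Klein bottle in $\Sphere$. In this base, $R_2$ is obtained from $R_1$ and $2w$ parallel copies of $T'$ by resolving all crossings with the same handedness. We may choose the handedness by choosing the sign of the second twist.

Direct all the arcs in $A$ outwards. At every crossing, a twisted arc passes a radial one in the same sense. So one choice of handedness respects these directions at every crossing, and produces only arcs that run from one side of $A$ to the other. Outside the collar, $R_2$ consists of parallel copies of components of the two folds. Thus $R_2$ is efficient and has $5w$ curves on $T$. It is not coherent.
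\end{proof}

We now give two situations in which coherence is automatic. The first uses the following results.

\begin{theorem}[\cite{Gabai} Corollary 8.3]\label{gabaithm}
In the manifold obtained by zero surgery on a knot $C$ in $\Sphere$, every closed, connected, orientable, non-separating surface has genus at least that of $C$.
\end{theorem}

\begin{proposition}[\cite{BZ} 15.26; see also \cite{Budney}]\label{annulusprop}
If $E(C)$ contains an essential annulus, then either $C$ is composite and the annulus has meridional slope, or $C$ is a $(p,q)$ torus knot or cable knot and the annulus has slope $pq\neq0$.
\end{proposition}

\begin{lemma}\label{companionlemma}
Let $C$ be a non-trivial knot, and give $E(C)$ the class $w\lk$. If $w\geq1$ there are no folds. If $w=0$ the folds are the non-empty unions of disjoint essential annuli, and all are trivial.
\end{lemma}
\begin{proof}
The case $w=0$ follows from $\|0\|=0$. Let $w\geq1$, let $g$ be the genus of $C$, and let $F$ be an essential minimal surface. Its boundary curves are longitudes, and $-\chi(F)\leq w(2g-1)$.

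A connected surface is dual to $0$ or to $\pm\lk$, so at least $w$ components of $F$ are dual to $\lk$. Such a component caps off to a non-separating surface in the zero surgery on $C$. If it has $b$ boundary curves, Theorem \ref{gabaithm} shows that it has $-\chi\geq2g-2+b$. So there are exactly $w$ such components, each has one boundary curve, and all other components are annuli. By Proposition \ref{annulusprop} there are no other components. Hence $F$ is not a fold.
\end{proof}

\begin{lemma}\label{fibredsidelemma}
Suppose a torus system cuts off a fibred piece $N_i$ that meets $\partial N$. If $R$ is an efficient incompressible Seifert surface for $N$, then all curves of $R\cap\partial N_i$ are positive.
\end{lemma}
\begin{proof}
By Lemma \ref{fibrelemma}(1), each component of $R\cap N_i$ is isotopic to a component of a fibre, with one orientation or the other. It meets every torus of $\partial N_i$. Its curves on $\partial N$ are positive, so its orientation is that of the fibre.
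\end{proof}

\section{Completing and applying the proof}\label{proofsection}

\satellitethm*
\begin{proof}
The torus $T=\partial V$ is not null. It cuts $E(L)$ into $N_P$ and $(E(C),w\lk)$. By Lemma \ref{companionlemma} and Theorem \ref{criterionthm}, $\ms(L)=\ms_T(E(L))$. By Corollary \ref{subdivisioncor}, $\ms(E(C),w\lk)$ is the $w$--fold edgewise subdivision of $\ms(C)$. Part (1) is now Theorem \ref{productthm} with $k=2$.

If both pieces are fibred then Theorem \ref{productthm} shows that $\ms(L)$ is a point. If exactly one is, then its space $X$ is a point by Lemma \ref{freelemma}, and Remark \ref{simplicialremark} gives (2) and (3).
\end{proof}

\begin{remark}
Cable patterns are fibred. So if $\ms(C)$ is finite, with $f_j$ simplices of dimension $j$, then a cable knot of $C$ with winding number $w$ has exactly $\sum_jf_j\binom{w-1}{j}$ taut Seifert surfaces up to isotopy.
\end{remark}

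\begin{remark}\label{sumremark}
To recover Theorem \ref{banksthm}, cut $E(L_1\#L_2)$ along the two swallow-follow tori. The pieces are $E(L_1)$, $E(L_2)$ and the product of a meridian circle with a pair of pants. The last piece is fibred and meets $\partial E(L_1\#L_2)$. By Lemma \ref{fibredsidelemma} every vertex is coherent, and Theorem \ref{productthm} applies with $k=2$.
\end{remark}

\begin{corollary}\label{knotcor}
Let $K$ be any non-fibred knot. Cut $E(K)$ along the JSJ tori of non-zero winding number, and let $N_1,\ldots,N_k$ be the non-fibred pieces. Then
\[
|\ms(K)|\cong|\ms(N_1)|\times\cdots\times|\ms(N_k)|\times\R^{k-1}.
\]
If $K$ is not a satellite, with winding number zero, of a torus knot, a cable knot or a composite knot, then $|\ms(K)|$ is the product of a compact polyhedron with $\R^{k-1}$.
\end{corollary}
\begin{proof}
Every essential torus in $E(K)$ bounds the exterior of a non-trivial knot on the side away from $K$. The formula therefore follows from Lemma \ref{companionlemma} and Theorems \ref{productthm} and \ref{criterionthm}.

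Under the extra hypothesis, Proposition \ref{annulusprop} shows that there are no folds outside the null JSJ tori either. So we may cut along all the JSJ tori, with the same $k$. A JSJ piece with zero class contributes a point. In each other JSJ piece, only finitely many isotopy classes of components arise from taut Seifert surfaces for $K$ (\cite{JPW} Section 2). Every vertex of the complex of this piece extends to a taut Seifert surface for $K$, and has boundedly many components. So the complex is finite.
\end{proof}

The exponent $k-1$ is the quasi-isometry rank found in \cite{JPW} and \cite{BanksQI}.

We turn to winding number zero. Call a slope on $\partial V$ \textit{exceptional} if it is the slope of a non-trivial fold in $N_P$. By Lemma \ref{slopelemma}, a pattern has at most one exceptional slope.

\begin{theorem}\label{zerothm}
Let $L$ be a non-split satellite link with pattern $P$, companion $C$ and winding number $0$. Then $\ms(P)$ is a full subcomplex of $\ms(L)$. It is a proper subcomplex if and only if $E(C)$ contains an essential annulus whose slope is exceptional for $P$. In that case $\ms(L)$ depends only on $P$ and on the number of prime summands of $C$.
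\end{theorem}
\begin{proof}
Let $T=\partial V$. The class on $E(C)$ is zero, so $\ell_T$ identifies $X(E(C))$ with $\R$, and $Y\to X(N_P)$ is a bijection. By Remark \ref{simplicialremark}, $\ms_T(E(L))\cong\ms(P)$. The second statement follows from Theorem \ref{criterionthm} and Lemma \ref{companionlemma}.

Suppose that there is such an annulus, and let $\Sigma$ be the JSJ piece of $E(C)$ containing $T$. It is a composing space, a cable space or a torus knot exterior, and every system of essential annuli in $E(C)$ can be made vertical in $\Sigma$ (see \cite{Budney}, \cite{Jaco}). Remove fibred neighbourhoods of the singular fibres of $\Sigma$. This leaves $\crcle\times D_n$, where $D_n$ is a disc with $n$ holes. If the exceptional slope is meridional then $n$ is the number of prime summands of $C$, and otherwise $n=2$.

Put $N=N_P\cup(\crcle\times D_n)$. Every homeomorphism of $T$ that preserves the fibre slope extends over $\crcle\times D_n$. So the piece $N$ depends only on $P$ and $n$, and it suffices to show that $\ms(N)\cong\ms(L)$.

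By Lemma \ref{additivelemma}, the classes on $N$ and on $E(L)$ have the same norm as that on $N_P$. Inclusion therefore induces a simplicial map $\ms(N)\to\ms(L)$. The components of a taut weighted surface for $L$, in efficient position, meet $E(C)$ in essential annuli, and so can be isotoped into $N$ together. Thus the map is onto on weighted surfaces.

For injectivity, let $F,F'\subset N$ be components of taut Seifert surfaces that are isotopic in $E(L)$. By Proposition \ref{regionprop} and induction on $|F\cap F'|$, they are isotopic in $N$ provided that every product region $Q$ between them lies in $N$. If $Q$ does not, it contains a component of $E(L)\setminus N$. This cannot be a non-trivial knot exterior, because $\pi_1(Q)$ is free. So $Q$ contains a singular fibre $e$, which is therefore homotopic into $F$.

Make $F$ efficient with respect to $\partial\Sigma$, meeting $\Sigma$ in vertical annuli. The element $e$ has non-trivial finite order in the orbifold group of the base of $\Sigma$, so it is not peripheral in $\Sigma$. It therefore fixes exactly one vertex of the tree dual to $\partial\Sigma$. It also preserves the subtree met by some lift of $F$, so this vertex lies in that subtree. By the proof of Lemma \ref{efficientlemma}, the lift of $F$ meets the corresponding lift of $\Sigma$ in a single lifted annulus, which $e$ must preserve. So $e$ is a power of the regular fibre, and is peripheral. This is a contradiction.

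The simplicial map $\ms(N)\to\ms(L)$ is thus bijective on points, and so is an isomorphism.
\end{proof}

The twisted Whitehead double of the trefoil in \cite{BanksInfinite} is an instance of the exceptional case. The following example shows that, for links, the product formula can fail even across a non-null torus.

\begin{example}\label{tautexample}
Let $L$ consist of three parallel, zero-framed copies of the trefoil $C$, all oriented the same way. Then $N_P=\crcle\times D_3$, and $\phi$ vanishes on the circle factor. Admissible surfaces in $N_P$ are unions of vertical annuli. By Lemma \ref{additivelemma}, any three disjoint arcs joining the three holes to the outer boundary give a taut Seifert surface for $L$, once three fibres of $E(C)$ are attached.

Let $\gamma\subset D_3$ be a curve around two of the holes, and let $T=\crcle\times\gamma$. Then $w(T)=2$. One side of $T$ is $\crcle\times D_2$, and the other is the union of a copy of $\crcle\times D_2$ with $E(C)$. Neither side is fibred. An arc between two given boundary circles of $D_2$ is unique up to isotopy. With Lemma \ref{companionlemma} and Theorems \ref{productthm} and \ref{criterionthm}, this shows that the Kakimizu complex of each side is a point. So $|\ms_T(E(L))|\cong\R$.

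However, the three arcs can be chosen so that their minimal intersection with $\gamma$ has more than two points. The resulting surface is not coherent. Thus $|\ms(L)|$ contains a line as a proper closed subset, and so is not homeomorphic to $\R$.
\end{example}

\section{Incompressible Seifert surfaces}\label{incompressiblesection}

Tautness was used only in the last step of the proof of Theorem \ref{productthm}. Formula (\ref{isformula}) and the fibred case give the following.

\begin{theorem}\label{isthm}
With the notation of Theorem \ref{productthm},
\[
|\is_{\T}(N)|\cong|\is(N_1)|\times\cdots\times|\is(N_r)|\times\R^{\max(k-1,0)}.
\]
If every torus of $\T$ lies in the boundary of a fibred $N_i$ that meets $\partial N$, then $\is_{\T}(N)=\is(N)$.
\end{theorem}

The second statement is Lemma \ref{fibredsidelemma}. It applies to the tori in Remark \ref{sumremark}, and so recovers the formula for $\is(L_1\#L_2)$ in \cite{BanksSum} Section 10. Together with Remark \ref{simplicialremark} and Corollary \ref{subdivisioncor}, it also gives a result for cables and closed braid satellites.

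\begin{corollary}
If $L$ is a non-split satellite of $C$ whose pattern is fibred and has winding number $w$, then $\is(L)$ is the $w$--fold edgewise subdivision of $\is(C)$.
\end{corollary}

Lemma \ref{companionlemma}, on the other hand, depends on tautness, and Theorem \ref{satellitethm} as a whole does not carry over.

\begin{proposition}
There is a non-split satellite link $L$ with winding number $1$ and fibred companion such that $|\is(L)|$ is not homeomorphic to $|\is(P)|$.
\end{proposition}
\begin{proof}
Take the link of Example \ref{tautexample}, with the holes of $D_3$ in a row, and reverse the middle component. Then $w=1$. Colour the first and third holes black, and the middle hole and the outer boundary white. A connected admissible surface in $N_P$ lies over an arc from a black circle to a white one.

Cut $D_3$ along disjoint, pairwise non-isotopic arcs of this kind. Give each region its Euler characteristic minus half the number of its sides that lie on the arcs. These numbers add up to $\chi(D_3)=-2$. Each is at most $-1$, because every region has an even number of such sides and none is a disc with only two. So there are at most two regions, and every polytope $W(S)$ has dimension at most $1$. Hence $\dim\is(P)\leq1$.

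Now take arcs running straight down from the three holes to the outer boundary, and attach parallel fibres of $E(C)$ to the annuli over them. This gives surfaces $F_1,F_2,F_3$. Let $A_{12}$ and $A_{23}$ be the annuli over the straight arcs between consecutive holes. These five surfaces are disjoint, and they are essential by Lemma \ref{efficientlemma}. Suitably oriented, they are admissible. No two are isotopic, since they meet different sets of components of $L$. For $a,b\geq0$ with $a+b\leq1$, the sum
\[
aA_{12}+bA_{23}+(1-a)F_1+(1-a-b)F_2+(1-b)F_3
\]
has total weight $1$ on each component of $L$, and so is a weighted surface. By Proposition \ref{weightsprop}, $\dim\is(L)\geq2$.
\end{proof}

\end{document}
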